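\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\act}{\mathbin{.}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}

\title{The norm-squared momentum map in infinite dimensions\\ via the Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the results of Diez and Ratiu on critical points of the norm-squared momentum map on a Fr\'echet manifold: the formula for the Hessian, its non-negativity along the complexified orbit, and the decomposition of the complex stabilizer. Lichnerowicz and Calabi operators play no role in the argument. The Hessian vanishes on the real orbit and dominates the energy of the linearized flow, and a Hilbert transform along this flow supplies real directions that remove the negative energy. In particular, the hypothesis that the Calabi operators are essentially self-adjoint can be dropped.
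\end{abstract}

\tableofcontents

\section{Introduction}

Extremal K\"ahler metrics and Yang--Mills connections on surfaces are critical points of the norm-squared $\|J\|^2$ of a momentum map $J$. Two properties of such points recur throughout geometry. The Hessian of $\|J\|^2$ is non-negative in the directions of the complexified orbit, and the complex stabilizer splits into a reductive part and eigenspaces whose eigenvalues have one sign. In K\"ahler geometry these facts go back to Matsushima \cite{Ma} and Calabi \cite{Ca}. Diez and Ratiu \cite[Sections~3 and~4]{DR} turned them into general theorems on Fr\'echet manifolds, for complex structures that need be neither integrable nor invariant under the whole group.

Their proof is organized around two operators $C^\pm$ on the complexified Lie algebra $\fg_\C$. They derive commutation relations for these operators, identify their kernels, compute the Hessian block by block, and factor it through $C^+C^-$. They then assume that $C^\pm$ are essentially self-adjoint and appeal to a theorem of Sebesty\'en and Stochel \cite{SS} on products of unbounded operators.

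In this paper we work on the tangent space instead. At a critical point $m$, the vector field generated by $\mu=J(m)$ vanishes, and its linearization $A$ satisfies $A(\zeta\act m)=[\mu,\zeta]\act m$ for $\zeta\in\fg_\C$. This identity reduces the decomposition of the stabilizer to linear algebra (Theorems~\ref{thm:weights} and~\ref{thm:critical}). A single differentiation gives
\[
\tfrac12\Hess_m\|J\|^2(X,X)=\|T_mJ(X)\|^2+\omega_m(X,AX)
\]
(Proposition~\ref{prop:hessian}). To prove positivity for equivariant $J$ (Theorem~\ref{thm:positive}), we discard the first summand. The left-hand side is unchanged when a vector tangent to the real orbit is added to $X$, and an explicit sequence of such vectors makes the second summand non-negative in the limit. The analytic input is Stone's theorem for the linearized flow.

Several hypotheses of \cite{DR} become superfluous. Besides essential self-adjointness, we do not need the stabilizer to be a Lie subgroup or its isotropy representation to have a momentum map. Nor do we need adjoints of the operators $\ad_\xi$, or an operator representing the non-equivariance cocycle.

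The finite-dimensional theory offers two routes to positivity. The first uses the commuting operators $C^\pm$. It is due to Calabi \cite{Ca} and L.~Wang \cite{LW}; see \cite[Chapter~3]{GRS} for a concise account and \cite{HZ} for almost K\"ahler metrics. Its last step, that a product of commuting non-negative operators is non-negative, is what requires extra hypotheses and machinery for unbounded operators. The second route underlies the stratification of Kirwan \cite{Ki} and Ness \cite{Ne}. It diagonalizes $\ad_\mu$ and writes $\fg_\C$ as the sum of $\fg$ and a parabolic subalgebra; compare Heinzner, Schwarz and St\"otzel \cite[Proposition~2.5 and Lemma~4.1]{HSS}. We follow this second idea. On a Fr\'echet Lie algebra there may be no eigenspace decomposition, and our contribution is to replace it by the Hilbert transform along a flow, a classical device of harmonic analysis \cite{Co}.

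For the decomposition of the stabilizer in finite dimensions, see \cite{XW,LW,LSW} and, for real reductive groups, \cite{BMP}. The computation by which we find the sign of the eigenvalues is that of Lee, Sturm and Wang \cite[proof of Theorem~3.3]{LSW}.

\paragraph*{Organization of the paper}
Section~\ref{sec:linear} establishes two properties of the linearized action. The first gives the weight decomposition at an arbitrary point in Section~\ref{sec:weights}. Section~\ref{sec:critical} treats critical points and completes the proof of the results of \cite{DR} named above. Section~\ref{sec:convex} applies the same argument to convex functions of the momentum map. The appendix records our conventions and the spectral theory that we quote.

\section{Linearized action of the stabilizer}\label{sec:linear}

The following setting is fixed for the whole paper. A Fr\'echet Lie group $G$ with Lie algebra $\fg$ acts symplectically on a weakly symplectic Fr\'echet manifold $(M,\omega)$. We write $\xi\act p=\xi^*(p)$ for the infinitesimal action. The Lie algebra carries a continuous inner product $\kappa$, not assumed invariant, with norm $\|\cdot\|$ and Hermitian extension $\kappa_\C$ to $\fg_\C$. A momentum map is a smooth map $J\colon M\to\fg$ with
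\begin{equation}\label{eq:momentum}
\kappa\bigl(T_pJ(X),\xi\bigr)=\omega_p(X,\xi\act p),\qquad X\in T_pM,\ \xi\in\fg .
\end{equation}
It is called \emph{$\ad$-equivariant} if $T_pJ(\xi\act p)=[\xi,J(p)]$. We assume this only where stated.

Fix $m\in M$ and a compatible complex structure $j$ on $T_mM$. Thus $j$ is a continuous linear map with $j^2=-1$ that preserves $\omega_m$, and $g=\omega_m(\cdot,j\,\cdot)$ is positive definite. With $i$ acting as $j$, the form $h=g-i\omega_m$ is a Hermitian inner product on $T_mM$. The infinitesimal action at $m$ extends to the complex-linear map
\[
\fg_\C\to T_mM,\qquad (\xi+i\eta)\act m=\xi\act m+j(\eta\act m).
\]
Its image is denoted by $\fg_\C\act m$. Its kernel $(\fg_\C)_m$ is the \emph{complex stabilizer}. It contains the real stabilizer $\fg_m$, but need not be a Lie algebra.

For $\sigma\in\fg_m$, the vector field $\sigma^*$ vanishes at $m$. Its derivative $A_\sigma\colon T_mM\to T_mM$ is therefore independent of the chart. We say that $j$ is \emph{$\sigma$-invariant} if it commutes with $A_\sigma$, and that $\kappa$ is \emph{$\sigma$-invariant} if $\ad_\sigma$ is skew-symmetric. These are the notions of \cite{DR}, where the commutator $[A_\sigma,j]$ is written $\tau_j'(\sigma)_m$.

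\begin{lemma}\label{lem:intertwine}
Let $\sigma\in\fg_m$. Then
\begin{equation}\label{eq:intertwine}
A_\sigma(\zeta\act m)=[\sigma,\zeta]\act m
\end{equation}
for all $\zeta\in\fg$. If $j$ is $\sigma$-invariant, this holds for all $\zeta\in\fg_\C$.
\end{lemma}

\begin{proof}
Since $\sigma^*(m)=0$, we have $A_\sigma(\zeta\act m)=[\zeta^*,\sigma^*](m)=[\sigma,\zeta]\act m$ for $\zeta\in\fg$. If $j$ is $\sigma$-invariant, both sides of \eqref{eq:intertwine} are complex-linear in $\zeta$.
\end{proof}

The second property concerns the energy of the linearized flow, by which we mean the quadratic form
\[
q_\sigma(X)=\omega_m(X,A_\sigma X),\qquad X\in T_mM .
\]

\begin{prop}\label{prop:hilbert}
Assume that $G$ has a smooth exponential map. Let $\sigma\in\fg_m$ and let $j$ be $\sigma$-invariant. Then every $X\in\fg_\C\act m$ satisfies
\[
\sup_{\xi\in\fg}\,q_\sigma(X+\xi\act m)\geq0 .
\]
\end{prop}

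\begin{proof}
Let $\Phi_t$ be the action of $\exp(t\sigma)$ on $M$. It fixes $m$, because $\frac{d}{dt}\Phi_t(m)=T_m\Phi_t(\sigma\act m)=0$. So $U_t=T_m\Phi_t$ is a smooth one-parameter group on $T_mM$ with generator $A_\sigma$, and
\[
U_t(\eta\act m)=(\Ad_{\exp t\sigma}\eta)\act m,\qquad\eta\in\fg .
\]
It preserves $\omega_m$, and it commutes with $j$ since $\frac{d}{dt}U_{-t}jU_t=U_{-t}[j,A_\sigma]U_t=0$. Hence it extends to a strongly continuous unitary group on the Hilbert space completion of $(T_mM,h)$. By Stone's theorem, $U_t=e^{itH}$ for a self-adjoint operator $H$ whose domain contains $T_mM$, and $A_\sigma=iH$ on $T_mM$. Thus
\[
q_\sigma(W)=\omega_m(W,jHW)=h(HW,W),\qquad W\in T_mM .
\]

The supremum depends only on $X$ modulo $\fg\act m$, so we may assume that $X=iY$ with $Y=\eta\act m$ and $\eta\in\fg$. Consider the truncated Hilbert transforms
\begin{equation}\label{eq:hilbert}
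\xi_n=\frac1\pi\int_0^n\bigl(\Ad_{\exp t\sigma}\eta-\Ad_{\exp(-t\sigma)}\eta\bigr)\,\frac{dt}{t}.
\end{equation}
These are elements of $\fg$, since $\fg$ is complete and the integrand extends continuously to $t=0$. By Fubini's theorem, which applies because $|\sin(tx)/t|\leq|x|$ and $Y$ is in the domain of $H$,
\[
\xi_n\act m=\frac{2i}{\pi}\int_0^n\frac{\sin(tH)}{t}\,Y\,dt=i\,s(nH)\,Y,
\qquad\text{where}\quad s(x)=\frac2\pi\int_0^x\frac{\sin t}{t}\,dt .
\]
Hence $X+\xi_n\act m=i\bigl(1+s(nH)\bigr)Y$. The function $s$ is bounded and tends to $\pm1$ at $\pm\infty$, and $|x|$ is integrable for the spectral measure $\nu$ of $Y$. Dominated convergence now gives
\[
q_\sigma(X+\xi_n\act m)=\int_\R x\,\bigl(1+s(nx)\bigr)^2\,d\nu(x)\ \longrightarrow\ 4\int_0^\infty x\,d\nu(x)\geq0 .\qedhere
\]
\end{proof}

\begin{remark}
Suppose that $\eta=\sum\eta_\lambda$ is a finite sum with $i[\sigma,\eta_\lambda]=\lambda\eta_\lambda$ and $\lambda\in\R$, as is always the case for compact $G$. Then $\xi_n+i\eta$ converges to $i\eta_0+2i\sum_{\lambda<0}\eta_\lambda$. So \eqref{eq:hilbert} moves $i\eta$, modulo $\fg$, into the parabolic subalgebra of $\sigma$ used in \cite{Ki,HSS}.
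\end{remark}

\section{Weight decomposition of the complex stabilizer}\label{sec:weights}

We begin with the decomposition of \cite[Section~3]{DR}. It holds at every point and does not involve the momentum map.

\begin{thm}\label{thm:weights}
Let $\ft\subseteq\fg_m$ be an Abelian subalgebra such that $j$ and $\kappa$ are $\sigma$-invariant for all $\sigma\in\ft$. Assume that $(\fg_\C)_m$ is finite-dimensional. For a linear functional $\lambda\colon\ft\to\R$, put
\[
\fk_\lambda=\bigl\{\zeta\in(\fg_\C)_m : i[\sigma,\zeta]=\lambda(\sigma)\zeta\text{ for all }\sigma\in\ft\bigr\}.
\]
Then:
\begin{enumerate}
\item $(\fg_\C)_m=\bigoplus_\lambda\fk_\lambda$, and the sum is $\kappa_\C$-orthogonal;
\item $\fk_0$ is the centralizer of $\ft$ in $(\fg_\C)_m$, and it contains $\ft_\C$;
\item $[\fk_\lambda,\fk_{\lambda'}]\cap(\fg_\C)_m\subseteq\fk_{\lambda+\lambda'}$.
\end{enumerate}
\end{thm}

\begin{proof}
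By \eqref{eq:intertwine}, the operators $i\ad_\sigma$ with $\sigma\in\ft$ preserve $(\fg_\C)_m$. They are Hermitian and commute, so this finite-dimensional space is the orthogonal sum of their joint eigenspaces. This is (i). Statement (ii) holds because $\ft$ is an Abelian subalgebra of $\fg_m$, and (iii) follows from the Jacobi identity.
\end{proof}

\begin{remark}
In the statements of \cite{DR}, the pairing $\kappa$ is only called non-degenerate and symmetric, but $\kappa_\C$ is introduced and used there as a Hermitian inner product. This reading is necessary. If $M$ is a point, $G=\mathrm{SL}(2,\R)$, $\kappa$ is the Killing form and $\ft$ is spanned by a non-zero nilpotent element, then (i) fails. Likewise, replacing $(\kappa,J)$ by $(-\kappa,-J)$ reverses the sign of the Hessian studied below.
\end{remark}

\section{Critical points of the norm-squared momentum map}\label{sec:critical}

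From now on, $J$ is a momentum map and $\mu=J(m)$. By \eqref{eq:momentum},
\begin{equation}\label{eq:first}
\tfrac12\,T_p\|J\|^2(X)=\kappa\bigl(T_pJ(X),J(p)\bigr)=\omega_p\bigl(X,J(p)\act p\bigr).
\end{equation}
So $m$ is critical for $\|J\|^2$ exactly when $\mu\in\fg_m$, and the preceding results can then be applied to $\sigma=\mu$.

\begin{thm}\label{thm:critical}
Let $m$ be a critical point of $\|J\|^2$. Assume that $j$ and $\kappa$ are $\mu$-invariant and that $(\fg_\C)_m$ is finite-dimensional. For $\lambda\in\R$, let $\fk_\lambda=\{\zeta\in(\fg_\C)_m : i[\mu,\zeta]=\lambda\zeta\}$.
\begin{enumerate}
\item The complex stabilizer is the $\kappa_\C$-orthogonal sum of the spaces $\fk_\lambda$. The summand $\fk_0$ is the centralizer of $\mu$ in $(\fg_\C)_m$ and contains $\C\mu$. Moreover, $[\fk_\lambda,\fk_{\lambda'}]\cap(\fg_\C)_m\subseteq\fk_{\lambda+\lambda'}$.
\item If $J$ is $\ad$-equivariant, then
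\[
(\fg_\C)_m=(\fg_m)_\C\oplus\bigoplus_{\lambda<0}\fk_\lambda .
\]
\item If in addition $\fg_m$ is a compact Lie algebra, then $(\fg_m)_\C$ is maximal among the reductive complex subalgebras of $\fg_\C$ contained in $(\fg_\C)_m$.
\end{enumerate}
\end{thm}

\begin{proof}
(i): This is Theorem~\ref{thm:weights} for $\ft=\R\mu$.

(ii): Let $\xi+i\eta\in\fk_\lambda$ with $\xi,\eta\in\fg$. This means that
\[
\xi\act m=-j(\eta\act m),\qquad[\mu,\xi]=\lambda\eta,\qquad[\mu,\eta]=-\lambda\xi .
\]
By \eqref{eq:momentum} and equivariance,
\[
g(\eta\act m,\eta\act m)=\omega_m(\xi\act m,\eta\act m)=\kappa\bigl([\xi,\mu],\eta\bigr)=-\lambda\|\eta\|^2 .
\]
If $\lambda>0$, then $\eta=0$ and hence $\xi=0$. If $\lambda=0$, then $\eta\act m=0$ and hence $\xi\act m=0$. Conversely, every $\xi\in\fg_m$ satisfies $[\xi,\mu]=T_mJ(\xi\act m)=0$. Thus $\fk_0=(\fg_m)_\C$.

(iii): The complexification of a compact Lie algebra is reductive. Let $\fa$ be a reductive complex subalgebra with $\fk_0\subseteq\fa\subseteq(\fg_\C)_m$. Since $\fa$ is the sum of its center and $[\fa,\fa]$, the element $i\mu\in\fa$ acts on $\fa$ with trace zero. By (ii), it acts diagonalizably with non-positive eigenvalues. So it acts as zero, that is, $\fa=\fk_0$.
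\end{proof}

\begin{remark}
In \cite{DR}, maximality is deduced from the presence of a non-Abelian solvable subalgebra in $\fa$. This alone does not contradict reductivity, as $\mathfrak{sl}(2,\C)$ shows. The trace argument avoids that step.
\end{remark}

We turn to the Hessian. Its formula requires no equivariance, invariance or finite-dimensionality.

\begin{prop}\label{prop:hessian}
At a critical point $m$ of $\|J\|^2$, for all $X,Y\in T_mM$,
\begin{align}
\tfrac12\Hess_m\|J\|^2(X,Y)
&=\omega_m\bigl(X,\;T_mJ(Y)\act m+A_\mu Y\bigr)\label{eq:hess1}\\
&=\kappa\bigl(T_mJ(X),T_mJ(Y)\bigr)+\omega_m(X,A_\mu Y).\label{eq:hess2}
\end{align}
\end{prop}

\begin{proof}
The vector field $p\mapsto J(p)\act p$ vanishes at $m$, and its derivative there in the direction $Y$ is $T_mJ(Y)\act m+A_\mu Y$. Differentiating \eqref{eq:first} in a chart, with $X$ constant, therefore gives \eqref{eq:hess1}. Then \eqref{eq:hess2} follows from \eqref{eq:momentum}.
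\end{proof}

\begin{remark}
The expressions for the Hessian given in \cite{DR} can be read off from these, although we shall not use them. If the isotropy representation has a momentum map $\hat J$, then $q_\mu(X)=2\kappa(\hat J(X),\mu)$ by its definition. The Calabi operators are the complex-linear maps on $\fg_\C$ given by $C^\pm\xi=T_mJ\bigl(j(\xi\act m)\bigr)\pm i\,T_mJ(\xi\act m)$ for $\xi\in\fg$. By \eqref{eq:momentum},
\[
\kappa_\C(C^+\zeta,\gamma)=-h(\zeta\act m,\gamma\act m),\qquad\zeta,\gamma\in\fg_\C .
\]
For $\gamma=\xi+i\eta$, put $R\gamma=i\bigl(T_mJ(\gamma\act m)+[\mu,\gamma]\bigr)$. Lemma~\ref{lem:intertwine} gives $A_\mu(\gamma\act m)=[\mu,\gamma]\act m+[A_\mu,j](\eta\act m)$, so \eqref{eq:hess1} becomes
\[
\tfrac12\Hess_m\|J\|^2(\zeta\act m,\gamma\act m)=\operatorname{Re}\kappa_\C(\zeta,C^+R\gamma)+\omega_m\bigl(\zeta\act m,[A_\mu,j](\eta\act m)\bigr).
\]
When $j$ is $\mu$-invariant, the last term vanishes and this is the factorization of \cite{DR}. If $J$ is $\ad$-equivariant, then $R\gamma=C^-(i\eta)$.
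\end{remark}

\begin{thm}\label{thm:positive}
Assume that $G$ has a smooth exponential map and that $J$ is $\ad$-equivariant. Let $m$ be a critical point of $\|J\|^2$ at which $j$ is $\mu$-invariant. Then $\Hess_m\|J\|^2$ is positive semi-definite on $\fg_\C\act m=\fg\act m+j(\fg\act m)$.
\end{thm}

\begin{proof}
For $Y=\xi\act m$ with $\xi\in\fg$, equivariance and Lemma~\ref{lem:intertwine} give
\[
T_mJ(Y)\act m+A_\mu Y=[\xi,\mu]\act m+[\mu,\xi]\act m=0 .
\]
By \eqref{eq:hess1}, $\fg\act m$ lies in the null space of the Hessian. Hence, by \eqref{eq:hess2},
\[
\tfrac12\Hess_m\|J\|^2(X,X)=\tfrac12\Hess_m\|J\|^2(X+\xi\act m,\,X+\xi\act m)\geq q_\mu(X+\xi\act m)
\]
for all $X\in\fg_\C\act m$ and $\xi\in\fg$. Take the supremum over $\xi$ and apply Proposition~\ref{prop:hilbert}.
\end{proof}

\section{Application: Convex functions of the momentum map}\label{sec:convex}

In connection with K\"ahler--Ricci solitons, Diez and Ratiu \cite[Section~5]{DR} suggest replacing the norm-squared by a convex function, as in the finite-dimensional theory of \cite{LSW}. Our proof of positivity used only the sign of the first summand in \eqref{eq:hess2}, so it carries over.

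\begin{thm}
Assume that $G$ has a smooth exponential map. Let $F\colon\fg\to\R$ be a smooth convex function with a smooth $\kappa$-gradient $\nabla F\colon\fg\to\fg$, and suppose that $F\circ J$ is $G$-invariant. Then $m$ is a critical point of $F\circ J$ if and only if $\sigma=\nabla F(\mu)$ lies in $\fg_m$. If this holds and $j$ is $\sigma$-invariant, then $\Hess_m(F\circ J)$ is positive semi-definite on $\fg_\C\act m$.
\end{thm}

\begin{proof}
By \eqref{eq:momentum}, $T_p(F\circ J)(X)=\omega_p\bigl(X,\nabla F(J(p))\act p\bigr)$, which proves the first claim. Differentiating at the critical point as in Proposition~\ref{prop:hessian}, we obtain
\[
\Hess_m(F\circ J)(X,X)=D^2F_\mu\bigl(T_mJ(X),T_mJ(X)\bigr)+q_\sigma(X)\geq q_\sigma(X).
\]
Differentiating the identity $T_p(F\circ J)(\xi\act p)=0$ at $p=m$ shows that $\fg\act m$ lies in the null space of the Hessian. We conclude by Proposition~\ref{prop:hilbert} as before.
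\end{proof}

\appendix
\section{Conventions and spectral theory}

\noindent\textbf{Calculus.}
Smoothness is understood in the sense of Michal and Bastiani. In particular, $(\xi,p)\mapsto\xi\act p$ is smooth, and so is $(p,X,Y)\mapsto\omega_p(X,Y)$ in a chart. The Hessian at a critical point is the second derivative in any chart, regarded as a symmetric bilinear form. The bracket of vector fields is $[V,W]=DW(V)-DV(W)$. Actions are on the left, so that $[\xi^*,\eta^*]=-[\xi,\eta]^*$. Hermitian products are linear in the first argument.

\smallskip
\noindent\textbf{Unitary groups.}
We use Stone's theorem and the spectral theorem in the following form \cite[Theorems~VIII.6--VIII.8]{RS}. A strongly continuous one-parameter unitary group on a Hilbert space $(\mathcal H,h)$ is given by $U_t=e^{itH}$ with $H$ self-adjoint. The domain of $H$ consists of the vectors $Y$ for which $t\mapsto U_tY$ is differentiable at $0$, and the derivative is $iHY$. Each $Y\in\mathcal H$ has a spectral measure $\nu$, which is a finite positive measure on $\R$. It satisfies $h(\varphi(H)Y,Y)=\int\varphi\,d\nu$ for every Borel function $\varphi\in L^2(\nu)$, and $Y$ is in the domain of $H$ if and only if $\int x^2\,d\nu<\infty$.

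\end{document}
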